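\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\newcommand{\C}{{\mathscr{C}}}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\filcom}{\mathcal{C}^\bullet}

\title[Depth and local cohomology of $\FI_G$-modules]{A Short Proof of the Depth and Local Cohomology Theorems for $\FI_G$-modules}
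\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the theorems of Li and Ramos on the depth and local cohomology of $\FI_G$-modules, with their numerical bounds, directly from the definitions. The proof rests on one exact sequence and one short induction, which shows that the torsion submodule of a module generated in degrees $\leq d$ is generated in degrees $\leq 2d$. It does not use the Noetherian property, Nagpal's shift theorem, or the bounds of Church and Ellenberg.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In \cite{LR}, Li and Ramos developed local cohomology for finitely generated $\FI_G$-modules over a commutative Noetherian ring, with $G$ a finite group. Their main result comes in three parts \cite[Theorems B, E and F]{LR}. The depth defined in \cite{R} agrees with the depth defined by $\Ext$ or by local cohomology. Local cohomology is computed by a finite complex of $\sharp$-filtered modules, and its degrees are explicitly bounded. Finally, these degrees control the Nagpal number and the regularity.

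Their proof uses coinduction and the Eckmann--Shapiro lemma. It also draws on the Noetherian property \cite{CEFN,SS}, the shift theorem \cite{N}, the classification of modules by depth \cite{R}, and the bounds of \cite{L}. The purpose of this paper is to prove all three parts using none of these. Nothing is assumed beyond textbook homological algebra, and citations are given only for credit.

\subsection{Depth and local cohomology}

Let $k$ be any commutative ring and $G$ any group, and write $\C=\FI_G$. The notation follows \cite{LR} and is recalled in Sections \ref{prelim} and \ref{shiftsec}.

\begin{thmab}\label{thmdepth}
For every $\C$-module $V$,
\[
\inf\{a \mid H_1^{D^{a+1}}(V)\neq 0\}=\inf\{i\mid \Ext^i(k\C/\mi,V)\neq 0\}=\inf\{i\mid H^i_\mi(V)\neq 0\}.
\]
If $\gd(V)<\infty$, this number is infinite exactly when $V$ is $\sharp$-filtered.
\end{thmab}

\begin{thmab}\label{thmloc}
Let $V\neq0$ be a $\C$-module with $d=\gd(V)<\infty$ and $\td(V)<\infty$.
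\begin{enumerate}
\item The modules $H^i_\mi(V)$ are torsion, $\td(H^0_\mi(V))=\td(V)$, and
\[
\td(H^i_\mi(V))\leq 2d-2i\qquad(i\geq1).
\]
In particular $H^i_\mi(V)=0$ for $i>d$.
\item There is a complex
\[
\filcom V:\ 0\to V\to F^0\to\cdots\to F^d\to0,
\]
with $V$ in degree $-1$, such that each $F^j$ is $\sharp$-filtered, $\gd(F^j)\leq d-j$, and the cohomology is finitely supported.
\item Every bounded complex $0\to V\to F^0\to F^1\to\cdots$ with $\sharp$-filtered $F^j$ and finitely supported cohomology has $i$-th cohomology $H^{i+1}_\mi(V)$, for all $i\geq-1$.
\end{enumerate}
If $k$ is Noetherian and $G$ is finite, then every finitely generated $V$ has $\td(V)<\infty$. In that case the $H^i_\mi(V)$ are finitely generated, and the $F^j$ in (2) may be chosen finitely generated.
\end{thmab}

\begin{thmab}\label{thmbounds}
Let $V$ be as in Theorem \ref{thmloc}. If $V$ is $\sharp$-filtered, then $N(V)=0$ and $\reg(V)=-\infty$. Otherwise,
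\begin{align*}
N(V)&=\max_i\{\td(H^i_\mi(V))\}+1\leq\max\{\td(V),2d-2\}+1,\\
\reg(V)&\leq\max_i\{\td(H^i_\mi(V))+i\}\leq\max\{\td(V),2d-1\}.
\end{align*}
\end{thmab}

Li and Ramos conjectured that the first inequality for $\reg(V)$ is an equality, and this was proved by Nagpal, Sam and Snowden \cite{NSS}. Our argument gives their theorem with one more paragraph (Theorem \ref{conj}).

\begin{remark}
The February 2016 version of \cite[Theorem E]{LR} prints the bound $2d-2i-2$ for $H^i_\mi(V)$. This is an indexing slip. What is proved there, and restated in \cite{L2}, is that bound for $H^i(\filcom V)\cong H^{i+1}_\mi(V)$, which is Theorem \ref{thmloc}(1). The printed bound fails for $V=\mi M(0)$, where $d=1$ and $H^1_\mi(V)$ is $k$ in degree $0$.
\end{remark}

\subsection{An inductive estimate}

Much of the theory has been streamlined since \cite{LR}. Church \cite{C} gave a short proof of the Church--Ellenberg bounds, and Li \cite{L2} gave homological proofs of the Noetherian property and the shift theorem. Djament \cite{Dj} and Nagpal \cite{N2} recognize $\sharp$-filtered modules by cohomological vanishing, the latter in the setting of VI-modules. The theorems above were extended to modules presented in finite degrees in \cite{R2,L2,CMNR}.

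The proofs of Theorem \ref{thmloc} known to us nevertheless follow one plan. They prove the shift theorem, build $\filcom V$ from it, and then apply the inequality $\td\leq\gd+\hd_1-1$ of \cite{CE} to the cokernels in that complex. Even the short proof of this inequality in \cite{C} is an induction involving all the higher homology functors.

We proceed in the opposite order. Let $\Gamma V$ be the torsion submodule of $V$. We first prove
\begin{equation}\label{estimate}
\gd(\Gamma V)\leq 2\gd(V)
\end{equation}
by a direct induction (Proposition \ref{key}). The point is that, for torsion free $V$, all transition maps vanish on the torsion of the derivative $DV$. A bound on the generators of that torsion is therefore a bound on its support. The bounds on local cohomology follow at once, with no mention of relations or higher homology. The shift theorem and the complex $\filcom V$ are then consequences.

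Several ingredients are borrowed. The sequence \eqref{snake} and the idea of inducting on it come from \cite[Lemma 2.2]{L2}, where they show, without a bound, that $\Gamma V$ is finitely generated in the Noetherian case. The long exact sequence behind Proposition \ref{sequence} appears, for local cohomology, in Bahran's work \cite[Proposition 2.6]{B}, which uses it together with the known structure theory. Lemma \ref{basic} is standard; see \cite{CE,C,G}. The iterated cone of Section \ref{conesec} is a form of the Koszul complex of \cite{CE,GL}, and the construction of $\filcom V$ is that of \cite{N,LY}. To our knowledge, the direct proof of \eqref{estimate} and the resulting route to the three theorems are new.

\subsection{Organization}

Section \ref{prelim} fixes notation. Section \ref{shiftsec} treats the shift functor and derives the exact sequence used throughout. Theorem \ref{thmdepth} is proved in Section \ref{depthsec}. Section \ref{locsec} contains the estimate \eqref{estimate}, the proofs of Theorems \ref{thmloc} and \ref{thmbounds}, and the conjecture.

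\section{Preliminaries}\label{prelim}

\subsection{Elementary Definitions}

The objects of $\C$ are the finite sets. A morphism $S\to T$ consists of an injection $f:S\to T$ and a labelling $g:S\to G$, and $(f,g)\circ(f',g')=(ff',\,x\mapsto g'(x)g(f'(x)))$. Inclusions of sets are regarded as morphisms with trivial labels. We write $G_n$ for the automorphism group of $[n]=\{1,\dots,n\}$. The automorphisms of $T$ act transitively on $\Hom_\C(S,T)$, so any two morphisms $S\to T$ have the same kernel on any module.

A \textbf{$\C$-module} is a functor $V$ from $\C$ to $k$-modules. These form a Grothendieck category with enough projectives, in which all derived functors are taken. Put $V_n=V([n])$ and $\deg V=\sup\{n\mid V_n\neq0\}$, with $\deg0=-\infty$. We call $V$ \textbf{finitely supported} if $\deg V<\infty$. The maps induced by non-invertible morphisms are the \textbf{transition maps}. The non-invertible morphisms between the sets $[n]$ span an ideal $\mi$ of the category algebra $k\C$. As a module, $k\C/\mi=\bigoplus_nkG_n$, with $kG_n$ concentrated in degree $n$.

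\begin{definition}
For a $kG_n$-module $W$, let $M(W)=k[\Hom_\C([n],-)]\otimes_{kG_n}W$, and put $M(n)=M(kG_n)$. A module is \textbf{$\sharp$-filtered} if it has a finite filtration with successive quotients $M(W^{(0)}),\dots,M(W^{(r)})$, where $W^{(n)}$ is a $kG_n$-module.
\end{definition}

We have $\Hom(M(W),V)=\Hom_{kG_n}(W,V_n)$. The projective modules are the summands of direct sums of the $M(n)$.

\begin{definition}
An element of $V$ is \textbf{torsion} if some morphism kills it. The torsion elements form a submodule $\Gamma V$, and $V/\Gamma V$ is torsion free. The \textbf{local cohomology} functors are $H^i_\mi=R^i\Gamma$. The \textbf{torsion degree} is $\td(V)=\sup\{n\mid\Hom(kG_n,V)\neq0\}$.
\end{definition}

\subsection{The Homology Functors}

Let $H_0(V)=V/\mi V$. Thus $H_0(V)(T)$ is the quotient of $V(T)$ by the images of the $V(T\setminus\{t\})$ for $t\in T$. The left derived functors of $H_0$ are written $H_i$. Set
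\[
\hd_i(V)=\deg H_i(V),\qquad\gd(V)=\hd_0(V),\qquad\reg(V)=\sup_{i\geq1}\{\hd_i(V)-i\}.
\]
By induction on the degree, $\gd(V)\leq d$ if and only if $V$ is generated by its elements of degree $\leq d$. In particular, $\gd(V)<0$ means $V=0$. The symbol $H^i(X)$, with no subscript, denotes the cohomology of a cochain complex $X$.

\section{The Shift Functor and its Cone}\label{shiftsec}

\subsection{The shift functor}

\begin{definition}
The \textbf{shift} is the exact functor given by $(\Sigma V)(S)=V(S\sqcup\{*\})$. The inclusions $S\subset S\sqcup\{*\}$ induce a natural map $\tau:V\to\Sigma V$. Its kernel is $KV$ and its cokernel is the \textbf{derivative} $DV$. We write $H_i^{D^a}$ for the left derived functors of $D^a$. The \textbf{Nagpal number} $N(V)$ is the least $b\geq0$ such that $\Sigma^bV$ is $\sharp$-filtered.
\end{definition}

\begin{lemma}\label{basic}
Let $V$ be a $\C$-module.
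\begin{enumerate}
\item The transition maps of $KV$ are zero, $(KV)_n=\Hom(kG_n,V)$, and $\td(V)=\deg KV=\deg\Gamma V$. Both $K$ and $\Gamma$ commute with $\Sigma$.
\item Naturally in $V$, we have $H_0(DV)_n\cong H_0(V)_{n+1}$, and hence $H_0(V)_n\cong(D^nV)_0$. Moreover,
\[
\gd(DV)\leq\gd(V)-1,\quad\gd(V)\leq\max\{0,\gd(DV)+1\},\quad\gd(\Sigma V)\leq\gd(V).
\]
\item For a $kG_n$-module $W$, the module $M(W)$ is torsion free, and $DM(W)\cong M(\Res^{G_n}_{G_{n-1}}W)$, read as $0$ if $n=0$. Hence projectives are torsion free and $D$ preserves them.
\item The functor $\Sigma$ preserves injectives.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Whether a morphism kills $x\in V_n$ depends only on the size of its target. So $KV$ consists of the elements killed by every transition map. For the same reason, an element of $V(S\sqcup\{*\})$ lies in $K$, or in $\Gamma$, for $V$ exactly when it does for $\Sigma V$. If $x\in V_n$ is nonzero and torsion, its last nonzero image under $V_n\to V_{n+1}\to\cdots$ lies in $KV$. Thus $\deg\Gamma V\leq\deg KV$, and the reverse inequality is clear.

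(2) Both $H_0(DV)(S)$ and $H_0(V)(S\sqcup\{*\})$ are the quotient of $V(S\sqcup\{*\})$ by the images of $V(S)$ and of the $V((S\setminus\{s\})\sqcup\{*\})$. This gives the first two inequalities. For the third, apply $H_0$ to $V\to\Sigma V\to DV\to0$.

(3) Sort the morphisms $[n]\to S\sqcup\{*\}$ by whether they hit $*$. This splits the right $G_n$-set $\Hom_\C([n],S\sqcup\{*\})$, naturally in $S$, as
\[
\Hom_\C([n],S)\ \sqcup\ \bigl(\Hom_\C([n-1],S)\times_{G_{n-1}}G_n\bigr).
\]
So $\Sigma M(W)=M(W)\oplus M(\Res W)$, with $\tau$ the inclusion of the first summand. Note that $\Res kG_n$ is free.

(4) Recording the image and label of $*$ gives $\Hom_\C(S\sqcup\{*\},T)=\bigsqcup_{(t,g)\in T\times G}\Hom_\C(S,T\setminus\{t\})$, naturally in $S$. The left adjoint of $\Sigma$, a left Kan extension, therefore sends $V$ to $T\mapsto\bigoplus_{(t,g)}V(T\setminus\{t\})$. It is exact, so $\Sigma$ preserves injectives.
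\end{proof}

By (1), a torsion module $T$ has $\deg T=\deg KT=\td(T)$. In particular $KT=0$ forces $T=0$.

\subsection{The cone}\label{conesec}

For a complex $X$, let $\Delta X$ be the mapping cone of $\tau:X\to\Sigma X$. The functor $\Delta$ preserves quasi-isomorphisms and short exact sequences of complexes. The long exact sequence of the cone breaks into
\begin{equation}\label{cone}
0\to DH^i(X)\to H^i(\Delta X)\to KH^{i+1}(X)\to0.
\end{equation}
If the terms of $X$ are torsion free, then $\tau$ is injective and $\Delta X\to DX$ is a quasi-isomorphism. By induction,
\begin{equation}\label{quasi}
\Delta^nX\simeq D^nX\quad\text{if the terms of $D^aX$ are torsion free for all $a<n$.}
\end{equation}
For a projective resolution $P\to V$, this and Lemma \ref{basic}(3) give $\Delta^nV\simeq\Delta^nP\simeq D^nP$. Since $H_0(P)_n\cong(D^nP)_0$, we obtain
\begin{equation}\label{derived}
H_i^{D^n}(V)\cong H^{-i}(\Delta^nV),\qquad H_i(V)_n\cong H^{-i}(\Delta^nV)_0.
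\end{equation}

\subsection{The exact sequence}

\begin{proposition}\label{sequence}
Let $\Phi$ be $K$ or $\Gamma$. For every $V$, the module $R^i\Phi(V)$ is torsion and $R^i\Phi(\Sigma V)\cong\Sigma R^i\Phi(V)$. If $V$ is torsion free, then for all $i\geq0$ there is an exact sequence
\begin{equation}\label{main}
0\to D\bigl(R^i\Phi(V)\bigr)\to R^i\Phi(DV)\to K\bigl(R^{i+1}\Phi(V)\bigr)\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $V\to E$ be an injective resolution. The terms of $\Phi E$ are torsion, so its cohomology is too. By Lemma \ref{basic}, $\Sigma E$ is an injective resolution of $\Sigma V$ and $\Phi\Sigma E=\Sigma\Phi E$. This gives the isomorphism. The chain map $\tau_E$ lifts $\tau_V$ and restricts to $\tau_{\Phi E}$, so the isomorphism identifies $R^i\Phi(\tau_V)$ with the map $\tau$ of the module $R^i\Phi(V)$. Now \eqref{main} is the long exact sequence of $0\to V\to\Sigma V\to DV\to0$, cut at these maps.
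\end{proof}

\section{Depth}\label{depthsec}

\subsection{The three definitions of depth}

Write $\depth(V)$ for the first infimum in Theorem \ref{thmdepth}. Since $R^iK(V)_n=\Ext^i(kG_n,V)$, we have $\Ext^i(k\C/\mi,V)=\prod_nR^iK(V)_n$. The other two infima are therefore $\delta_K(V)$ and $\delta_\Gamma(V)$, where $\delta_\Phi(V)=\inf\{i\mid R^i\Phi(V)\neq0\}$.

\begin{proposition}\label{depths}
For every $V$, each of $\depth(V)$, $\delta_K(V)$ and $\delta_\Gamma(V)$ equals
\[
\inf\{a\mid D^aV\text{ is not torsion free}\}.
\]
\end{proposition}

\begin{proof}
If $V,\dots,D^{a-1}V$ are torsion free, then \eqref{quasi} and \eqref{derived} give $H_1^{D^{a+1}}(V)\cong H^{-1}(\Delta D^aV)=KD^aV$. This settles $\depth(V)$.

We have $\delta_\Phi(V)=0$ exactly when $V$ is not torsion free. So it suffices to show that $\delta_\Phi(V)=\delta_\Phi(DV)+1$ for torsion free $V$. If $R^j\Phi(V)=0$ for all $j\leq i+1$, then \eqref{main} gives $R^j\Phi(DV)=0$ for all $j\leq i$. Conversely, if $R^j\Phi(DV)=0$, then $K$ vanishes on the torsion module $R^{j+1}\Phi(V)$, which is therefore zero.
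\end{proof}

\subsection{Modules of infinite depth and the proof of Theorem \ref{thmdepth}}

The following proposition completes the proof of Theorem \ref{thmdepth}.

\begin{proposition}\label{filtered}
A module $V$ with $\gd(V)<\infty$ is $\sharp$-filtered if and only if $H^i_\mi(V)=0$ for all $i\geq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(3), every $D^aM(W)$ is torsion free. So $M(W)$ has no local cohomology by Proposition \ref{depths}, and neither does any $\sharp$-filtered module.

For the converse, we claim that a map $\phi:A\to B$ is injective whenever $H_0(\phi)$ is injective and $\depth(B)=\infty$. We prove injectivity in degree $m$ for all such $\phi$ at once, by induction on $m$. In degree $0$, $\phi$ agrees with $H_0(\phi)$. Suppose that $x\in A_{m+1}$ and $\phi(x)=0$. The map $D\phi$ also satisfies the hypotheses, so the class of $x$ in $(DA)_m$ is zero. Thus $x=\tau(y)$ with $y\in A_m$. As $B$ is torsion free, $\phi(y)=0$, and so $y=0$. This proves the claim.

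Now let $V$ have no local cohomology and vanish in degrees $<n$. The claim shows that the natural map $M(V_n)\to V$ is injective. Its cokernel has no local cohomology and vanishes in degrees $\leq n$. Carry this out successively for $n=0,1,\dots,\gd(V)$. The last cokernel is a quotient of $V$ that vanishes in degrees $\leq\gd(V)$, so it is zero.
\end{proof}

The orthogonality relation that underlies the proofs in \cite{LR} is now a corollary. We will not need it.

\begin{corollary}
If $V$ is $\sharp$-filtered and $T$ is torsion, then $\Ext^i(T,V)=0$ for all $i\geq0$.
\end{corollary}

\begin{proof}
If a module has no local cohomology, then its injective hull is torsion free, and the cokernel again has no local cohomology. So the minimal injective resolution of $V$ is torsion free, and $\Hom(T,-)$ annihilates it.
\end{proof}

\section{Local Cohomology}\label{locsec}

\subsection{The Torsion Functor}

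This is the key step of the paper.

\begin{proposition}\label{key}
Let $d\geq0$ and $\gd(V)\leq d$.
\begin{enumerate}
\item If $V$ is torsion free, then $\deg\Gamma DV\leq2d-2$.
\item In general, $\gd(\Gamma V)\leq2d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U=V/\Gamma V$. Since $KU=0$, the snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\to D\Gamma V\to DV\to DU\to0.
\end{equation}
We induct on $d$. If $d=0$, then $DV=0$, hence $D\Gamma V=0$, and both statements hold. Let $d\geq1$. Since $\gd(DV)\leq d-1$, statement (2) for $d-1$ shows that $\Gamma DV$ is generated in degrees $\leq2d-2$.

(1) If $V$ is torsion free, then \eqref{main} with $i=0$ gives $\Gamma DV\cong KH^1_\mi(V)$. All transition maps of this module are zero, so its degree equals its generating degree, which is at most $2d-2$.

(2) The module $D\Gamma V$ is torsion, so \eqref{snake} yields an exact sequence
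\[
0\to D\Gamma V\to\Gamma DV\to\Gamma DU.
\]
By (1) applied to $U$, the first two modules agree in degrees $\geq2d-1$. Since $H_0(-)_n$ depends only on degrees $n-1$ and $n$, we get $H_0(D\Gamma V)_n=H_0(\Gamma DV)_n=0$ for $n\geq2d$. Thus $\gd(D\Gamma V)\leq2d-1$, and $\gd(\Gamma V)\leq2d$ by Lemma \ref{basic}(2).
\end{proof}

\subsection{Computing Local Cohomology}

\begin{lemma}\label{acyclic}
If $\deg T<\infty$, then $H^0_\mi(T)=T$ and $H^i_\mi(T)=0$ for $i\geq1$.
\end{lemma}

\begin{proof}
In the injective hull of $T$, the part in degrees $>\deg T$ is a submodule that meets $T$ in zero. It therefore vanishes. So all terms of the minimal injective resolution of $T$ are finitely supported, and $\Gamma$ leaves that resolution unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmloc}]
(1) Only the bound for $i\geq1$ needs proof. We induct on $i$, for all modules with $\gd(V)\leq d$ and $\td(V)<\infty$, and all $d$. By Lemma \ref{acyclic} we may replace $V$ by $V/\Gamma V$, and so assume that $V$ is torsion free and nonzero. Then \eqref{main} gives
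\[
\td(H^i_\mi(V))=\deg KH^i_\mi(V)\leq\deg H^{i-1}_\mi(DV).
\]
For $i=1$, the right side is at most $2d-2$ by Proposition \ref{key}(1). In particular $\td(DV)<\infty$. So for $i\geq2$ the induction hypothesis applies to $DV$, and bounds the right side by $2(d-1)-2(i-1)=2d-2i$.

(2) We have $\gd(\Sigma^bV)\leq d$ and $H^i_\mi(\Sigma^bV)\cong\Sigma^bH^i_\mi(V)$. By Proposition \ref{filtered},
\begin{equation}\label{shift}
\Sigma^bV\text{ is $\sharp$-filtered}\iff b>\td(H^i_\mi(V))\text{ for all }i.
\end{equation}
By (1), such a $b$ exists. This is the shift theorem.

Put $F^0=\Sigma^bV$, and consider the composite $V\to\Sigma V\to\cdots\to F^0$ of the maps $\tau$. Its kernel is torsion and $F^0$ is torsion free, so the kernel is $\Gamma V$. Its cokernel $Q$ is filtered by quotients of the modules $D\Sigma^cV$ with $0\leq c<b$, so $\gd(Q)\leq d-1$. Since $F^0$ has no local cohomology, $\Gamma Q\cong H^1_\mi(V/\Gamma V)$, which is finitely supported by (1).

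We may therefore repeat the construction with $Q$ in place of $V$, obtaining $F^0\to Q\to F^1$, and so on. The generating degree drops at each step, so $\gd(F^j)\leq d-j$ and $F^{d+1}=0$. The cohomology modules of the resulting complex are the torsion submodules of $V$ and of the successive cokernels, which are finitely supported.

(3) Let $X$ be such a complex, reindexed so that $V$ is in degree $0$. Consider the two hypercohomology spectral sequences converging to $R^*\Gamma(X)$. The one with terms $H^q_\mi(X^p)$ vanishes for $p\neq0$ by Proposition \ref{filtered}, so $R^i\Gamma(X)\cong H^i_\mi(V)$. The one with terms $H^p_\mi(H^q(X))$ vanishes for $p\neq0$ by Lemma \ref{acyclic}, so $R^i\Gamma(X)\cong H^i(X)$.

Finally, let $k$ be Noetherian and $G$ finite. A module is then finitely generated if and only if it has finite generating degree and each of its values is a finitely generated $k$-module. The latter condition passes to shifts and subquotients. If $V$ is finitely generated, then so is $\Gamma V$, by Proposition \ref{key}(2). Its finitely many generators are all killed in some common degree, so $\td(V)<\infty$. The same criterion shows that the $F^j$ constructed in (2) are finitely generated, and that the cohomology modules of $\filcom V$ are too.
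\end{proof}

\subsection{Applications and the proof of Theorem \ref{thmbounds}}

\begin{proof}[Proof of Theorem \ref{thmbounds}]
The formula for $N(V)$ is \eqref{shift}, and the two bounds involving $d$ follow from Theorem \ref{thmloc}(1). It remains to show that $\reg(V)\leq\rho$, where
\[
\rho=\max_i\{\td(H^i_\mi(V))+i\}.
\]
This includes the $\sharp$-filtered case, in which $\rho=-\infty$.

Let $X$ be $\filcom V$ with $V$ placed in degree $0$, so that $H^i(X)\cong H^i_\mi(V)$. The $F^j$ form a subcomplex $F$ in degrees $\geq1$, with $X/F=V$. They have infinite depth, so $\Delta^nF\simeq D^nF$ has no cohomology in degrees $\leq0$. Hence \eqref{derived} gives
\begin{equation}\label{tor}
H_j(V)_n\cong H^{-j}(\Delta^nX)_0\qquad(j\geq1).
\end{equation}
By \eqref{cone}, every complex $Y$ satisfies
\[
\deg H^i(\Delta Y)\leq\max\{\deg H^i(Y)-1,\ \deg H^{i+1}(Y)\}.
\]
Starting from $\deg H^i(X)\leq\rho-i$, induction on $n$ gives
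\begin{equation}\label{line}
\deg H^i(\Delta^nX)\leq\rho-n-i.
\end{equation}
Taking $i=-j$, we find that $H_j(V)_n=0$ for $n>\rho+j$.
\end{proof}

\subsection{The Conjecture of Li and Ramos}

The following is the theorem of \cite{NSS}, whose proof uses an invariant of symmetric group representations to rule out cancellation in a spectral sequence. Here \eqref{cone} suffices. Bahran \cite{B,B2} also follows extremal local cohomology through the derivative, but takes the theorem as input.

\begin{theorem}\label{conj}
If $V$ is as in Theorem \ref{thmloc} and is not $\sharp$-filtered, then $\reg(V)=\max_i\{\td(H^i_\mi(V))+i\}$.
\end{theorem}

\begin{proof}
Keep $X$ and $\rho$ as above. Call a pair $(n,m)$ of non-negative integers \emph{extremal} if $H^{\rho-n-m}(\Delta^nX)_m\neq0$. By the definition of $\rho$, some pair $(0,m_0)$ is extremal.

Let $(n,m)$ be extremal, and put $Y=\Delta^nX$ and $i=\rho-n-m$. By \eqref{line}, $H^i(Y)$ vanishes above degree $m$, so $A=KH^i(Y)$ has $A_m\neq0$. Using \eqref{cone} twice, and the right exactness of $D$, we get
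\[
H^{i-1}(\Delta Y)\twoheadrightarrow A,\qquad H^{i-1}(\Delta^2Y)\supseteq DH^{i-1}(\Delta Y)\twoheadrightarrow DA=\Sigma A.
\]
The last equality holds because $\tau$ is zero on $A$. So $(n+1,m)$ is extremal, and so is $(n+2,m-1)$ if $m\geq1$. Consequently $(n,0)$ is extremal for all $n\geq2m_0$. If also $n>\rho$, then \eqref{tor} gives $H_{n-\rho}(V)_n\neq0$. Thus $\reg(V)\geq\rho$.
\end{proof}

\begin{thebibliography}{CMNR}

\bibitem[B]{B} C. Bahran, \emph{Polynomial conditions and homology of FI-modules}, Pacific J. Math. 324 (2023), arXiv:2209.10496.

\bibitem[B2]{B2} C. Bahran, \emph{Regularity of an FI-module via the derivative functor}, arXiv:2406.08260.

\bibitem[C]{C} T. Church, \emph{Bounding the homology of FI-modules}, arXiv:1612.07803.

\bibitem[CE]{CE} T. Church and J. S. Ellenberg, \emph{Homology of FI-modules}, arXiv:1506.01022.

\bibitem[CEFN]{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, \emph{FI-modules over Noetherian rings}, arXiv:1210.1854.

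\bibitem[CMNR]{CMNR} T. Church, J. Miller, R. Nagpal and J. Reinhold, \emph{Linear and quadratic ranges in representation stability}, arXiv:1706.03845.

\bibitem[Dj]{Dj} A. Djament, \emph{Des propri\'et\'es de finitude des foncteurs polynomiaux}, arXiv:1308.4698.

\bibitem[G]{G} W. L. Gan, \emph{On the negative-one shift functor for FI-modules}, arXiv:1603.07974.

\bibitem[GL]{GL} W. L. Gan and L. Li, \emph{A remark on FI-module homology}, arXiv:1505.01777.

\bibitem[L]{L} L. Li, \emph{Upper bounds of homological invariants of $FI_G$-modules}, arXiv:1512.05879.

\bibitem[L2]{L2} L. Li, \emph{Two homological proofs of the Noetherianity of $FI_G$}, arXiv:1603.04552.

\bibitem[LR]{LR} L. Li and E. Ramos, \emph{Depth and the local cohomology of $FI_G$-modules}, arXiv:1602.04405.

\bibitem[LY]{LY} L. Li and N. Yu, \emph{Filtrations and homological degrees of FI-modules}, arXiv:1511.02977.

\bibitem[N]{N} R. Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, Ph.D. thesis, University of Wisconsin--Madison, 2015.

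\bibitem[N2]{N2} R. Nagpal, \emph{VI-modules in non-describing characteristic, part I}, arXiv:1709.07591.

\bibitem[NSS]{NSS} R. Nagpal, S. V. Sam and A. Snowden, \emph{Regularity of FI-modules and local cohomology}, arXiv:1703.06832.

\bibitem[R]{R} E. Ramos, \emph{Homological invariants of FI-modules and $FI_G$-modules}, arXiv:1511.03964.

\bibitem[R2]{R2} E. Ramos, \emph{On the degree-wise coherence of $FI_G$-modules}, New York J. Math. 23 (2017), 873--895.

\bibitem[SS]{SS} S. V. Sam and A. Snowden, \emph{Representations of categories of $G$-maps}, J. Reine Angew. Math. 750 (2019).

\end{thebibliography}

\end{document}
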